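\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Aff}{{\mathbb{A}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title[Interpolation by complete curves]{Interpolation by complete curves in configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete curve in the configuration space of a compact Riemann surface is a motion of distinct points, parameterized by a projective curve, during which no two points collide. We show that in genus at least two every finite set of configurations lies on an irreducible complete curve, for any number of points. More precisely, the configuration space is dominated by a normal projective variety of the same dimension from which only a subset of codimension at least two has been removed. The proof rests on a gluing construction for complete curves in an arbitrary quasi-projective variety, and on the variation of anti-invariant differentials with imaginary periods on a double cover.
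\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g$. For a positive integer $n$, the configuration space of $C$ is the complement of the diagonals in $C^n$, namely
$$ F(C,n) \;=\; \{(x_1,\ldots,x_n)\in C^n \,:\, x_i\neq x_j \text{ for } i\neq j\}. $$
By a \emph{complete curve} in a variety we always mean an irreducible closed subvariety of dimension one that is proper over $\CC$. Complete curves in $F(C,n)$ are the source of Kodaira's non-isotrivial families of smooth curves~\cite{Kod}, which are obtained by taking covers of $C$ branched at the moving points. We refer to~\cite{HM, FL} for their role in the geometry of moduli spaces of curves.
\par
For $g\geq 3$, any finite subset of the moduli space $\mathcal M_g$ lies on a complete curve, because the boundary of $\mathcal M_g$ in its Satake compactification has codimension two. For $g\geq 2$ the same reasoning applies to $F(C,2)$, since the difference map to the Jacobian contracts the diagonal. The case $n\geq 3$ is of a different nature, as the union of the diagonals can no longer be contracted~\cite{CG}. Faber and Looijenga~\cite[Question~11.2]{FL} asked for which $C$ the space $F(C,3)$ contains any complete curve at all, and Chen and Salter~\cite[Theorem~6.3]{CS} showed that the geometric genus of a complete curve in $F(C,n)$ has to grow with $n$. In positive characteristic complete curves can be produced by the semiampleness theorem of Keel~\cite{Keel}, see~\cite{Choi, CGO}, but that theorem fails over $\CC$ already for $C\times C$.
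\par
The existence question was answered very recently by Chen, Gounelas and Ottem~\cite{CGO}, who proved that for $g\geq 2$ each single point of $F(C,n)$ lies on a complete curve. They construct a morphism $T\times C\to\PP^1$, where $T$ is a projective curve, and let the $n$ points run along $n$ different fibers of it. For a given morphism, the resulting curves through a fixed configuration depend on one parameter and fill at most a surface. For $n\geq 3$ this leaves open whether two prescribed configurations lie on a common complete curve. Our main result settles the interpolation problem for any number of configurations.

\begin{thm}\label{thm:main}
Let $g\geq 2$ and $n\geq 1$. Then every finite subset of $F(C,n)$ lies on a complete curve. The same is true for every connected finite \'etale cover of $F(C,n)$.
\end{thm}

The assumption on the genus is necessary as soon as $n\geq 2$, see Example~\ref{exa:lowgenus}. We also point out that a variety can be covered by complete curves and have only constant holomorphic functions, as shown for $F(C,n)$ in~\cite{CGO}, without two general points lying on a complete curve, see Example~\ref{exa:nonproj}.
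\par
Behind Theorem~\ref{thm:main} there is a substitute for the missing contraction of the diagonals. To state it we use the following notion. Throughout, varieties are irreducible, reduced and quasi-projective over $\CC$.

\begin{df}\label{def:ac}
An \emph{almost complete variety over} a variety $U$ is a pair $(X,u)$, where $X$ is a normal projective variety and $u\colon X\dashrightarrow U$ is a rational map whose domain of definition $X^\circ$, as a map to $U$, has complement of codimension at least two in $X$. We call $u(X^\circ)$ the \emph{image} of $(X,u)$.
\end{df}

\begin{thm}\label{thm:model}
Let $g\geq 2$ and $n\geq 1$, let $U$ be a connected finite \'etale cover of $F(C,n)$, and let $S\subset U$ be finite. Then there exists an almost complete variety $(X,u)$ over $U$ such that $X$ is a finite cover of $(\PP^1)^n$, the map $u$ is dominant, and the image of $(X,u)$ contains $S$.
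\end{thm}

We deduce both theorems from a criterion that applies to all varieties. As usual, a property holds at a \emph{very general} point of a variety if it holds outside a countable union of proper closed subsets.

\begin{thm}\label{thm:criterion}
For a variety $U$ of dimension $d\geq 1$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] {\bf (Interpolation)} Every finite subset of $U$ lies on a complete curve.
\item[(ii)] {\bf (Escape)} For every irreducible closed subset $Z\subsetneq U$, a very general point of $Z$ lies on a complete curve in $U$ that is not contained in $Z$.
\item[(iii)] {\bf (Small boundary)} Every finite subset of $U$ is contained in the image of an almost complete variety $(X,u)$ over $U$, where $X$ is a finite cover of $(\PP^1)^d$ and $u$ is dominant.
\end{itemize}
\end{thm}

The passage from curves that move in many directions to one irreducible curve through many points is modeled on the theory of rationally connected varieties~\cite{KMM}. There one smooths nodal unions of curves using the vanishing of obstructions, which is not available for curves in $C^n$. Instead, given a family of complete curves attached along an almost complete variety, we take level sets of a function whose only pole is at the point of attachment. We scale this function so that its level sets collapse to that point wherever the family degenerates. This device is a geometric relative of the approximation of local points by global divisors in the work of Rumely~\cite{Rum} and Moret-Bailly~\cite{MB} on integral points.
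\par
To verify the escape condition for $F(C,n)$ we use the curves of~\cite{CGO}. The idea of moving points along fibers, and the use of an \'etale double cover together with the density of torsion points, are taken from that paper. We rewrite the construction in terms of anti-invariant differentials with simple poles and imaginary periods, a normalization whose use in the study of complete subvarieties goes back to~\cite{GK}. This gives a formula for the tangent vectors of the curves. The new point is that these differentials do not depend holomorphically on their poles, and that the antiholomorphic part of their variation forces the tangent vectors to span all $n$ directions, no matter how large $n$ is compared to $g$.
\par
\smallskip
The plan of the paper is the following. Section~\ref{sec:gluing} contains the gluing construction and the proof of Theorem~\ref{thm:criterion}. In Section~\ref{sec:diff} we construct complete curves in $F(C,n)$, compute their tangent vectors, and prove Theorems~\ref{thm:main} and~\ref{thm:model}. Section~\ref{sec:examples} gives applications to Kodaira fibrations, braid monodromy and function theory, followed by two examples that show the role of the hypotheses.

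\section{Gluing complete curves}\label{sec:gluing}

In this section $U$ is an arbitrary variety. We enlarge an almost complete variety over $U$ by a family of complete curves attached to it, and derive Theorem~\ref{thm:criterion} from this. For such families we borrow a term from Oka theory~\cite{Gro}.

\begin{df}
A \emph{spray} over a variety $V$ consists of a smooth projective morphism $p\colon R\to V$ whose fibers are connected curves, a section $\sigma\colon V\to R$, and a morphism $e\colon R\to U$. The morphism $e\circ\sigma\colon V\to U$ is called the \emph{anchor} of the spray.
\end{df}

Sprays can be pulled back along morphisms to $V$. In the following key statement the spray is only given over a dense open subset, and nothing is assumed about the way it degenerates.

\begin{prop}[Gluing]\label{prop:gluing}
Let $(X,u)$ be an almost complete variety over $U$, and let $(p\colon R\to V,\sigma,e)$ be a spray over a dense open subset $V\subset X^\circ$ with anchor $u|_V$. Let $S\subset X^\circ$ and $S'\subset R$ be finite sets. Then there exists an almost complete variety $(X',u')$ over $U$ with the following properties:
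\begin{itemize}
\item[(i)] $X'$ is a finite cover of $X\times\PP^1$.
\item[(ii)] There is a birational map $X'\dashrightarrow R$ that identifies $u'$ with $e$.
\item[(iii)] The image of $(X',u')$ contains $u(S)\cup e(S')$.
\end{itemize}
\end{prop}

\subsection{The gluing construction}

We use repeatedly that finitely many scheme-theoretic points of a quasi-projective variety have a common affine open neighborhood.

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
We may assume that $S'$ is non-empty. Consider the finite set consisting of $S$, of $p(S')$, and of the generic points of the prime divisors of $X$ that do not meet $V$. This set is contained in $X^\circ$. Choose an affine open subset $U_0\subset U$ containing its image under $u$, and then an affine open subset $W\subset u^{-1}(U_0)$ containing the set itself. Next choose $a\in\calO(W)$ such that $W_a=\{a\neq 0\}$ satisfies $p(S')\subset W_a\subset V$, and such that the normal bundle of $\sigma$ is trivial over $W_a$. Write $R_a=p^{-1}(W_a)$ and $\Sigma=\sigma(W_a)$.
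\par
Fix an integer $m$ larger than twice the genus of the fibers of $p$. Since $W_a$ is affine, we have $H^1(R_a,\calO((m-1)\Sigma))=0$. Hence a generator of $\calO(m\Sigma)|_\Sigma$ lifts to a section $f\in H^0(R_a,\calO(m\Sigma))$. On each fiber, $f$ is a function with a single pole, of order exactly $m$. Therefore
$$ (p,f)\colon R_a\longrightarrow W_a\times\PP^1 $$
is a finite morphism of degree $m$, and the preimage of $W_a\times\{\infty\}$ is supported on $\Sigma$. Set $s=1/f$.
\par
Let $y$ be one of finitely many generators of the $\CC$-algebra $\calO(U_0)$, and consider the rational function
$$ z \;=\; y\circ e-y\circ u\circ p $$
on $R$. It is regular in a neighborhood of $\Sigma$ and vanishes along $\Sigma$. Its characteristic polynomial over the field $\CC(X)(s)$ gives an equation
\begin{equation}\label{eq:charpoly}
 z^m+r_1z^{m-1}+\cdots+r_m\;=\;0 .
\end{equation}
As $(p,f)$ is finite, $z$ is regular on the full preimage of a neighborhood of $\{s=0\}$ in the normal variety $W_a\times\Aff^1$. Thus the $r_j$ are regular on this neighborhood. They vanish along $\{s=0\}$, because $z$ is nilpotent modulo $s$. The ideal of common denominators of the $r_j$ in $\calO(W_a)[s]$ is therefore comaximal with $(s)$. It follows that there is a polynomial $Q$, which we can take to be the same for all generators $y$, such that
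\begin{equation}\label{eq:denominator}
 Q\in 1+s\,\calO(W_a)[s] \quad\text{and}\quad Qr_j\in s\,\calO(W_a)[s] \quad\text{for all } j.
\end{equation}
\par
We now rescale $f$. For a positive integer $N$ define $t$ by $s=a^Nt$. Since $\calO(W_a)=\calO(W)[1/a]$, for $N$ large enough~\eqref{eq:denominator} implies that
\begin{equation}\label{eq:rescaled}
 Q\in 1+at\,\calO(W)[t] \quad\text{and}\quad Qr_j\in at\,\calO(W)[t] \quad\text{for all } j.
\end{equation}
Fix such an $N$, regard $t$ as a coordinate on $\PP^1$, and let $X'$ be the normalization of $X\times\PP^1$ in the finite extension $\CC(R)$ of $\CC(X)(t)$. Then $X'$ is normal and projective. Let $u'\colon X'\dashrightarrow U$ be the rational map given by $e$. Properties (i) and (ii) hold by construction. Since $R_a$ is normal and finite over $W_a\times\PP^1$, it is equal to the part of $X'$ lying over $W_a$. In particular $u'$ is defined at the points of $S'$ and takes the values $e(S')$ there.
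\par
Let $\Omega\subset W\times\Aff^1$ be the affine open subset where $Q\neq 0$, and let $\Omega'\subset X'$ be its preimage. By~\eqref{eq:rescaled}, $\Omega$ contains the locus $\{at=0\}$, and each $r_j$ lies in $at\,\calO(\Omega)$. Equation~\eqref{eq:charpoly} then shows that $z$ is regular on $\Omega'$ and vanishes wherever $at=0$. As $y\circ u$ is regular on $W$, the function $y\circ e$ is regular on $\Omega'$ for every generator $y$. Consequently $u'$ restricts to a morphism $\Omega'\to U_0$, which takes the value $u(x)$ at every point over $(x,0)$, for $x\in W$. This proves (iii).
\par
It remains to show that $u'$ is defined at the generic point of each prime divisor $\Gamma\subset X'$. By (i), the image of $\Gamma$ in $X$ is either $X$ or a prime divisor. Suppose first that this image meets $V$. The local ring of $\Gamma$ is a discrete valuation ring with fraction field $\CC(R)$, and its spectrum maps to $V$. Since $p$ is proper, this map lifts to $R$, and composing the lift with $e$ gives the claim. Otherwise $\Gamma$ lies over $D\times\PP^1$, where $D$ is a prime divisor disjoint from $V$. The generic point of $D$ lies in $W$, and $a$ vanishes there. Hence the generic point of $\Gamma$ lies in $\Omega'$, where $u'$ is defined.
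\end{proof}

\subsection{Curves through very general points}

We first record the standard way of extracting curves from an almost complete variety.

\begin{lm}\label{lm:bertini}
Let $(X,u)$ be an almost complete variety over $U$. Then every finite subset of its image with at least two elements lies on a complete curve in $U$.
\end{lm}

\begin{proof}
Lift the subset to a finite set $S\subset X^\circ$, and embed $X$ in a projective space. The hypersurfaces of a sufficiently large degree through $S$ define an embedding of $X\setminus S$. If $\dim X\geq 2$, a general such hypersurface cuts out an irreducible subset of $X\setminus S$ by Bertini's theorem~\cite[Th\'eor\`eme~6.3]{Jou}. Its intersection with $X$ has no isolated points, so it is irreducible as well. Moreover, the hypersurface contains no component of $X\setminus X^\circ$. This step does not use normality, and after $\dim X-1$ steps we arrive at an irreducible projective curve that contains $S$ and is disjoint from $X\setminus X^\circ$. Its image under $u$ is the desired curve.
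\end{proof}

Next we organize all complete curves in $U$ into countably many sprays.

\begin{lm}\label{lm:countable}
There are countably many varieties $P_i$, each equipped with a spray, such that every morphism from a smooth projective connected pointed curve to $U$ occurs as a fiber of one of these sprays.
\end{lm}

\begin{proof}
After embedding the curve in $\PP^3$, the graph of the morphism is a smooth connected projective curve in $\PP^3\times U$. Such curves form an open subscheme of the Hilbert scheme of $\PP^3\times\overline U$, where $\overline U$ is a projective closure of $U$. We take for the $P_i$ the reduced irreducible components of the universal curve over this subscheme. The sprays are given by the pullback of the universal curve with its diagonal section.
\end{proof}

Denote the anchors of these sprays by $v_i\colon P_i\to U$. We say that $w\in U$ is \emph{free} if each $v_i$ is flat at all points of $v_i^{-1}(w)$. By generic flatness, a very general point of $U$ is free.

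\begin{lm}\label{lm:merge}
Let $T_1$ and $T_2$ be complete curves in $U$ through the same free point $w$. Then every finite subset of $T_1\cup T_2$ lies on a complete curve in $U$.
\end{lm}

\begin{proof}
The normalization of $T_2$, pointed at a preimage of $w$, is the fiber of one of the above sprays over a point $q\in P_i$. Let $T$ be the normalization of $T_1$, and let $x\in T$ be a preimage of $w$. The projection $P_i\times_U T\to T$ is flat at $(q,x)$, so there is an irreducible curve in $P_i\times_U T$ that passes through $(q,x)$ and dominates $T$. Let $V$ be its normalization and let $X$ be the smooth completion of $V$. The map $V\to T$ extends to $X$, which gives a morphism $u\colon X\to U$ with image $T_1$. Pulling back the spray over $P_i$, we obtain a spray over $V$ with anchor $u|_V$, and one of its fibers maps onto $T_2$. The claim now follows from Proposition~\ref{prop:gluing} and Lemma~\ref{lm:bertini}.
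\end{proof}

The escape condition enters through the following lemma.

\begin{lm}\label{lm:grow}
Suppose that $U$ has dimension $d$ and satisfies condition {\rm (ii)} of Theorem~\ref{thm:criterion}. Let $(X,u)$ be an almost complete variety over $U$ such that $X$ is a finite cover of $(\PP^1)^k$ and the image of $(X,u)$ has dimension $k$, where $0\leq k\leq d$. Then every finite subset of this image is contained in the image of an almost complete variety $(X',u')$ over $U$, where $X'$ is a finite cover of $(\PP^1)^d$ and $u'$ is dominant.
\end{lm}

\begin{proof}
By induction it suffices to pass from $k$ to $k+1$ when $k<d$, keeping the given finite set in the image. Let $Z\subsetneq U$ be the closure of $u(X^\circ)$. The preimages $v_i^{-1}(Z)$ have countably many irreducible components in total, and a very general point of $Z$ is only in the image of those that dominate $Z$. By the escape condition, there is therefore a component $P$ dominating $Z$ over which some fiber of the spray is not mapped into $Z$. Since the projection of a spray is an open map, we may shrink $P$ so that no fiber is mapped into $Z$.
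\par
The generic fiber of $P\times_Z X^\circ\to X^\circ$ is non-empty, so it has a point over a finite extension of $\CC(X)$. Replace $X$ by its normalization in this extension. This preserves the hypotheses on $(X,u)$, and the image does not become smaller. Now $u$ lifts to a morphism $V\to P$ on a dense open subset $V\subset X^\circ$. By pullback we get a spray $(R\to V,\sigma,e)$ with anchor $u|_V$. The closure of $e(R)$ is irreducible and strictly contains $Z$, so its dimension is $k+1=\dim R$. Proposition~\ref{prop:gluing} completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Condition (iii) implies (i) by Lemma~\ref{lm:bertini}. Condition (i) implies (ii), since it allows us to join any point of $Z$ to a point outside $Z$.
\par
Assume (ii), and let $x_1,\ldots,x_r\in U$. Apply Lemma~\ref{lm:grow} with $k=0$ to each point $x_j$. We obtain almost complete varieties over $U$ such that the image of the $j$-th one contains $x_j$ as well as a dense open subset of $U$. Choose a free point $w$ that lies in all of these open subsets and is different from the $x_j$. By Lemma~\ref{lm:bertini} there is a complete curve $T_j$ through $x_j$ and $w$. If a complete curve passes through $w,x_1,\ldots,x_{j-1}$, then Lemma~\ref{lm:merge} applied to this curve and to $T_j$ yields one through $w,x_1,\ldots,x_j$. By induction there is a complete curve through all the $x_j$. Its normalization is a finite cover of $\PP^1$, so Lemma~\ref{lm:grow} with $k=1$ gives (iii).
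\end{proof}

\section{Anti-invariant differentials and tangent directions}\label{sec:diff}

We return to a curve $C$ of genus $g\geq 2$ and check the escape condition for $F(C,n)$. Fix a connected \'etale double cover $\pi\colon B\to C$ with involution $\iota$. The genus of $B$ is $2g-1$, so the space
$$ H\;=\;\{\omega\in H^0(B,K_B)\,:\,\iota^*\omega=-\omega\} $$
has dimension $g-1\geq 1$. Let $C_0\subset C$ be the finite set of points over which all elements of $H$ vanish. We say that a tangent vector of $F(C,n)$ is \emph{complete} if it is the velocity of a holomorphic arc contained in a complete curve. The main result of this section is the following.

\begin{prop}\label{prop:span}
Let $x=(x_1,\ldots,x_n)\in F(C,n)$.
\begin{itemize}
\item[(i)] There is a complete tangent vector at $x$ all of whose components are non-zero.
\item[(ii)] If no $x_i$ lies in $C_0$, then the complete tangent vectors at $x$ span $T_xF(C,n)$.
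\end{itemize}
\end{prop}

Part (i) is essentially~\cite[Theorem~1.1]{CGO}, and it comes out of the proof of (ii). In what follows we fix $x$, lifts $y_i\in B$ of the points $x_i$, and local coordinates at the $y_i$. We use these coordinates to regard values of differentials at $y_i$ and tangent vectors at $x_i$ as numbers.

\subsection{Differentials with imaginary periods}

For $a\in B$, let $\theta_a$ be the unique meromorphic differential on $B$ that has simple poles at $a$ and $\iota a$ with residues $1$ and $-1$, has no other poles, and has purely imaginary periods. By uniqueness, $\iota^*\theta_a=-\theta_a$. The following lemma is a form of the classical relation between Green's function and the Bergman kernel.

\begin{lm}\label{lm:variation}
Let $a$ vary in a small disk $\Delta\subset B$ with coordinate $z$. Then one can write $\theta_a=\theta_a^++\theta_a^-$, where $\theta_a^+$ is an anti-invariant meromorphic differential depending holomorphically on $a$, and $\theta_a^-\in H$ depends antiholomorphically on $a$. The derivative $\partial_a\theta_a^+$ has no residues, and
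\begin{equation}\label{eq:classes}
 \bigl[\partial_a\theta_a^+\bigr]\;=\;-\bigl[\,\overline{\partial_{\bar a}\theta_a^-}\,\bigr] \quad\text{in } H^1(B,\CC).
\end{equation}
Moreover, there is a universal constant $\kappa\neq 0$ such that
\begin{equation}\label{eq:reproducing}
 \int_B\omega\wedge\overline{\partial_{\bar a}\theta_a^-}\;=\;\kappa\,\frac{\omega}{dz}(a) \quad\text{for all } \omega\in H.
\end{equation}
\end{lm}

\begin{proof}
Choose cycles $\gamma_j$ that avoid $\Delta\cup\iota\Delta$ and form a symplectic basis of $H_1(B,\ZZ)$. There are unique holomorphic differentials $\omega_j$ with $\Re\int_{\gamma_l}\omega_j=\delta_{jl}$. Let $\vartheta_a$ be the differential with the same poles and residues as $\theta_a$ whose periods vanish on the first half of the basis. It depends holomorphically on $a$, and so do its periods $\Pi_j(a)=\int_{\gamma_j}\vartheta_a$. We have
$$ \theta_a\;=\;\Bigl(\vartheta_a-\frac12\sum_j\Pi_j(a)\,\omega_j\Bigr)+\Bigl(-\frac12\sum_j\overline{\Pi_j(a)}\,\omega_j\Bigr), $$
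and we define $\theta_a^+$ and $\theta_a^-$ to be the anti-invariant parts of the two summands.
\par
The differential $\partial_a\theta_a^+$ is anti-invariant, has poles only at $a$ and $\iota a$, and has principal part $dz/(z-a)^2$ at $a$. Applying $\partial_a$ to the identities $\int_{\gamma_j}\theta_a+\overline{\int_{\gamma_j}\theta_a}=0$ gives~\eqref{eq:classes}. By the reciprocity law for differentials of the first and second kind, the cup product of $[\omega]$ and $[\partial_a\theta_a^+]$ is, up to a universal sign, $2\pi i$ times the sum of the residues of $(\int\omega)\,\partial_a\theta_a^+$. The residue at $a$ is $(\omega/dz)(a)$. The residue at $\iota a$ is the same, because both differentials are anti-invariant. Together with~\eqref{eq:classes} this proves~\eqref{eq:reproducing}.
\end{proof}

For $A=(a_1,\ldots,a_g)\in B^g$ we put $\theta_A=\sum_k\theta_{a_k}$, and locally $\theta^\pm_A=\sum_k\theta^\pm_{a_k}$. Consider the Abel--Prym map
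$$ \alpha\colon B^g\to\Pic^0(B),\qquad \alpha(A)\;=\;\calO_B\Bigl(\sum_{k=1}^g (a_k-\iota a_k)\Bigr). $$
Its image lies in a connected component $P$ of the kernel of $1+\iota^*$. This kernel is a closed subgroup of dimension $g-1$, so torsion points are dense in $P$ for the classical topology. A tangent vector $\xi=(\xi_1,\ldots,\xi_g)$ at $A$ lies in the kernel of $d\alpha$ if and only if
\begin{equation}\label{eq:kernel}
 \sum_{k=1}^g\xi_k\,\frac{\omega}{dz}(a_k)\;=\;0\quad\text{for all }\omega\in H,
\end{equation}
where $z$ stands for a local coordinate at the respective point.
\par
We call $A$ \emph{regular} if no non-zero element of $H$ vanishes at all the $a_k$. The regular points form a dense Zariski open subset of $B^g$. On this subset $\alpha$ is a submersion to $P$, and $\ker d\alpha$ is a line bundle. Let $\xi$ be a local holomorphic generator of it. By~\eqref{eq:reproducing} and~\eqref{eq:kernel}, the element $\sum_k\bar\xi_k\,\partial_{\bar a_k}\theta^-_{a_k}$ of $H$ is orthogonal to $H$, hence zero. By~\eqref{eq:classes} there is then a unique anti-invariant meromorphic function $h_A$ on $B$ such that
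$$ dh_A\;=\;\sum_{k=1}^g\xi_k\,\partial_{a_k}\theta^+_{a_k}. $$
It depends holomorphically on $A$, and the $k$-th summand contributes the principal part $-\xi_k/(z-a_k)$ at $a_k$. Changing the generator $\xi$ multiplies $h_A$ by a non-zero scalar.

\subsection{Complete curves from torsion points}

Let $E\subset B^g$ be the locus where $a_j=\iota a_k$ for some $j\neq k$. On each component of $E$ two of the summands defining $\alpha$ cancel. Therefore $\alpha(E)$ has dimension at most $g-2$ and is a proper closed subset of $P$. Let $G\subset B^g$ be the dense Zariski open set of regular points $A$ such that $\alpha(A)\notin\alpha(E)$ and no $a_k$ lies over one of the points $x_i$. We say that $A\in G$ is \emph{good} if
\begin{equation}\label{eq:good}
 \theta_A(y_i)\neq 0,\qquad h_A(y_i)\neq 0,\qquad h_A(y_i)\neq\pm h_A(y_j)
\end{equation}
for all $i$ and all $j\neq i$. For a good point $A$ we define the tangent vector
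\begin{equation}\label{eq:velocity}
 v(A)\;=\;\Bigl(-\frac{h_A(y_1)}{\theta_A(y_1)},\ldots,-\frac{h_A(y_n)}{\theta_A(y_n)}\Bigr)\;\in\;T_xF(C,n).
\end{equation}
The line spanned by $v(A)$ does not depend on the choice of $\xi$.

\begin{lm}\label{lm:good}
The good points form an open and dense subset of $B^g$ in the classical topology. If $\omega\in H$ vanishes at none of the $y_i$, then the same holds for the set of good points at which the $n$ numbers $\theta_A(y_i)/\omega(y_i)$ are pairwise distinct.
\end{lm}

\begin{proof}
Each condition is the non-vanishing of a real-analytic function, or of a holomorphic section of a line bundle, on the connected manifold $G$. So we only need to see that each of them is satisfied somewhere. Choose $a_2,\ldots,a_g$, none of them over a point $x_j$, such that no non-zero element of $H$ vanishes at all of them. For a given $i$, the point $(y_i,a_2,\ldots,a_g)$ is then regular, and~\eqref{eq:kernel} shows that $\xi_1\neq 0$ there. When $A\in G$ tends to this point, $\theta_A(y_i)$ and $h_A(y_i)$ tend to infinity, while $\theta_A(y_j)$ and $h_A(y_j)$ stay bounded for $j\neq i$. This gives all the required inequalities involving the index $i$.
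\end{proof}

\begin{lm}\label{lm:curves}
The set of good points $A$ for which $v(A)$ is a complete tangent vector is dense in $B^g$ in the classical topology.
\end{lm}

\begin{proof}
Since $\alpha\colon G\to P$ is an open map, the good points $A_0$ such that $\alpha(A_0)$ is torsion are dense. Fix such a point and let $N$ be the order of $\alpha(A_0)$. We show that $A_0$ is a limit of points with the required property.
\par
The fiber of $\alpha$ through $A_0$ is smooth of dimension one at $A_0$. Let $T$ be the normalization of its irreducible component through $A_0$. Write $t\mapsto A(t)$ for the map $T\to B^g$, and let $t_0$ be the point with $A(t_0)=A_0$. Let $\calA$ be the divisor on $T\times B$ given by the sum of the graphs of the $g$ maps $t\mapsto a_k(t)$. As $\iota$ has no fixed points and $A(t)$ never lies in $E$, the divisors $\calA$ and $\iota\calA$ are disjoint.
\par
The line bundle $\calO(N\calA-N\iota\calA)$ is trivial on each curve $\{t\}\times B$, so it is pulled back from $T$. In particular it is isomorphic to its pullback under $\iota$, which is its dual. Hence $2N(\calA-\iota\calA)$ is the divisor of a rational function $\varphi$. Since its zeros and poles are disjoint, $\varphi$ is a morphism $T\times B\to\PP^1$. The function $\varphi\cdot\iota^*\varphi$ is a non-zero constant, and we scale $\varphi$ so that
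\begin{equation}\label{eq:norm}
 \varphi(t,\iota y)\;=\;\varphi(t,y)^{-1}.
\end{equation}
For $t$ near $t_0$ the point $A(t)$ is good. Taking $\xi=dA/dt$, we have
\begin{equation}\label{eq:logder}
 d\log\varphi(t,\cdot)\;=\;2N\,\theta_{A(t)} \quad\text{and}\quad \partial_t\log\varphi(t,\cdot)\;=\;2N\,h_{A(t)}.
\end{equation}
Indeed, the two sides of the first equation have the same principal parts and have imaginary periods. The two sides of the second equation have the same principal parts and are anti-invariant, by~\eqref{eq:norm}.
\par
By~\eqref{eq:good} and~\eqref{eq:logder}, the functions $t\mapsto\varphi(t,y_i)\,\varphi(t,y_j)^{\pm1}$ are non-constant for $i\neq j$. Hence for every $t_1\neq t_0$ close enough to $t_0$, the numbers $b_i=\varphi(t_1,y_i)\in\CC^*$ satisfy $b_i\neq b_j^{\pm1}$ for $i\neq j$. Consider the projective set
$$ \Lambda\;=\;\{(t,w_1,\ldots,w_n)\in T\times B^n\,:\,\varphi(t,w_i)=b_i \text{ for all } i\}. $$
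By~\eqref{eq:norm}, at a point of $\Lambda$ we can have neither $w_i=w_j$ nor $w_i=\iota w_j$ for $i\neq j$. So the projection to $C^n$ maps $\Lambda$ into $F(C,n)$. By~\eqref{eq:logder} and the implicit function theorem, near $(t_1,y_1,\ldots,y_n)$ the set $\Lambda$ is the graph of a holomorphic arc $t\mapsto(w_1(t),\ldots,w_n(t))$ whose velocity at $t_1$ is $v(A(t_1))\neq 0$. The irreducible component of $\Lambda$ containing this arc is therefore a projective curve that maps onto a complete curve in $F(C,n)$. Thus $v(A(t_1))$ is complete.
\end{proof}

\subsection{Spanning the tangent space}

The vectors $v(A)$ depend on only $g$ points, while $n$ is arbitrary. To show that they span, we vary the holomorphic and the antiholomorphic part of $\theta_A$ separately.

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Part (i) follows from Lemma~\ref{lm:curves}, since all components of $v(A)$ are non-zero by~\eqref{eq:good}.
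\par
For (ii), suppose that a linear form with coefficients $c_1,\ldots,c_n$ vanishes on all complete tangent vectors at $x$. By Lemma~\ref{lm:curves} and continuity, it vanishes on $v(A)$ for every good point $A$. Since no $x_i$ lies in $C_0$, there is an $\omega\in H$ that vanishes at none of the $y_i$. By Lemma~\ref{lm:good} we can fix a good point $A_0$ such that the numbers $\theta_{A_0}(y_i)/\omega(y_i)$ are pairwise distinct. For $A$ and $A'$ in a small polydisk around $A_0$, set
$$ \Psi(A,A')\;=\;\sum_{i=1}^n\frac{c_i\,h_A(y_i)}{\theta^+_A(y_i)+\theta^-_{A'}(y_i)}. $$
This function is holomorphic in $A$ and antiholomorphic in $A'$, and it vanishes for $A=A'$. Hence it vanishes identically.
\par
The antiholomorphic map $A'\mapsto\theta^-_{A'}$ with values in $H$ is a submersion at $A_0$. Indeed, by~\eqref{eq:reproducing} an element of $H$ that is orthogonal to all its partial derivatives vanishes at all the points of $A_0$, and it is zero because $A_0$ is regular. In particular this map takes the value $\theta^-_{A_0}+s\omega$ for every small $s\in\CC$. Setting $A=A_0$ we obtain
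$$ \sum_{i=1}^n\frac{c_i\,h_{A_0}(y_i)}{\theta_{A_0}(y_i)+s\,\omega(y_i)}\;=\;0 $$
for small $s$, and hence as an identity of rational functions of $s$. The $n$ denominators vanish at $n$ different values of $s$, so all numerators are zero. As $h_{A_0}(y_i)\neq 0$, we conclude that $c_i=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:model}]
By Theorem~\ref{thm:criterion} it suffices to verify the escape condition. Let $Z\subsetneq F(C,n)$ be irreducible and closed. If one of the coordinates $x_i$ is constant on $Z$, then by Proposition~\ref{prop:span}~(i) every point of $Z$ lies on a complete curve that is not contained in $Z$. Otherwise the smooth points of $Z$ with no coordinate in $C_0$ form a dense open subset of $Z$. At such a point $x$, Proposition~\ref{prop:span}~(ii) provides a complete tangent vector outside $T_xZ$, and the corresponding complete curve is not contained in $Z$.
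\par
Now let $U\to F(C,n)$ be a connected finite \'etale cover, and let $Z\subsetneq U$ be irreducible and closed. Its image $Z_0$ is an irreducible closed proper subset of $F(C,n)$. For a general point $z\in Z$ we have just found a complete curve $T_0\not\subset Z_0$ through the image of $z$. An irreducible component of the preimage of $T_0$ through $z$ is a complete curve that surjects onto $T_0$, so it is not contained in $Z$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

We give three consequences of the main theorems, in which $C$ has genus at least two. The first one says that finitely many branched covers of $C$ of the same topological type always fit into a single Kodaira fibration.

\begin{cor}\label{cor:kodaira}
Let $Y_1\to C,\ldots,Y_r\to C$ be connected covers with $n\geq 1$ ordered branch points that belong to the same connected component of the Hurwitz space of covers of $C$. Then there exist a smooth projective connected curve $T$, a non-isotrivial smooth projective family of curves $\calY\to T$, and a finite morphism $\calY\to T\times C$ over $T$ that has all the given covers among its fibers.
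\end{cor}

\begin{proof}
The component of the Hurwitz stack in question is a Deligne--Mumford stack $\calH$ that is proper and \'etale over $F(C,n)$, and its coarse space $U$ is a connected finite \'etale cover of $F(C,n)$, see~\cite{BR}. By Theorem~\ref{thm:main} the given covers lie on a complete curve in $U$. The preimage of this curve in $\calH$ is an irreducible proper Deligne--Mumford stack of dimension one, so it receives a finite surjective morphism from a smooth projective connected curve $T$. Let $\calY$ be the corresponding family. Its branch points move, while by the theorem of de Franchis a fixed curve has only finitely many non-constant maps to $C$. Hence the family is not isotrivial.
\end{proof}

\begin{cor}\label{cor:braid}
There is a morphism from a smooth projective connected curve $T$ to $F(C,n)$ such that the image of $\pi_1(T)$ has finite index in the pure braid group $\pi_1(F(C,n))$.
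\end{cor}

\begin{proof}
Take $(X,u)$ as in Theorem~\ref{thm:model}, and let $X^*$ be the smooth locus of $X^\circ$. Since $X^*\to F(C,n)$ is a dominant morphism of smooth varieties, the image of $\pi_1(X^*)$ has finite index. A general linear section $T\subset X$ of dimension one is contained in $X^*$, because $X\setminus X^*$ has codimension at least two. The map $\pi_1(T)\to\pi_1(X^*)$ is surjective by the Lefschetz theorem for smooth quasi-projective varieties~\cite[Part~II, Section~5.1]{GM}.
\end{proof}

Holomorphic functions on $F(C,n)$ are constant by~\cite[Corollary~1.2]{CGO}. Theorem~\ref{thm:model} extends this to a Koecher principle.

\begin{cor}\label{cor:koecher}
The holomorphic sections of any algebraic vector bundle on $F(C,n)$ form a finite-dimensional vector space.
\end{cor}

\begin{proof}
Take $(X,u)$ as in Theorem~\ref{thm:model}. Pulling back sections to $X^\circ$ is injective, as $u$ is dominant. The pullback of the bundle extends to a reflexive coherent sheaf on the normal variety $X$. Holomorphic sections of this sheaf extend across $X\setminus X^\circ$, and $X$ is compact.
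\end{proof}

\begin{exa}[Other varieties]\label{exa:lowgenus}
Let $M$ be a smooth projective variety of positive dimension, and let $n\geq 2$. If $\dim M\geq 2$, the diagonals in $M^n$ have codimension at least two, and Lemma~\ref{lm:bertini} applies directly. If $M=\PP^1$, then $F(M,2)$ is affine, so $F(M,n)$ contains no complete curve. If $M$ is an elliptic curve, the differences $x_i-x_j$ take values in the affine curve $M\setminus\{0\}$, so every complete curve in $F(M,n)$ is an orbit of the translation action. Combined with Theorem~\ref{thm:main}, this shows that $F(M,n)$ has the interpolation property if and only if $M$ is not a curve of genus zero or one.
\end{exa}

\begin{exa}[Covering without interpolation]\label{exa:nonproj}
The following surface is familiar from the construction of non-projective normal surfaces, compare~\cite{Sch}. Let $M$ be an elliptic curve with two points $p$ and $q$ such that $p-q$ is not torsion. Blow up $M\times\PP^1$ at $(p,0)$ and $(q,\infty)$, and let $U$ be the complement of the strict transforms of $M\times\{0\}$ and $M\times\{\infty\}$. The projection $U\to\PP^1$ is smooth and surjective, and its fibers over $\CC^*$ are complete curves. Thus complete curves cover a dense open subset of $U$. Every holomorphic function on $U$ descends to $\PP^1$ and is therefore constant.
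\par
Suppose that a complete curve in $U$ had degree $k>0$ over $\PP^1$. Its image in $M\times\PP^1$ would cut out the divisor $kp$ on $M\times\{0\}$ and the divisor $kq$ on $M\times\{\infty\}$. These two divisors would be linearly equivalent, which is impossible. Hence points in different fibers never lie on a common complete curve. Here the escape condition fails for $Z$ equal to a fiber. In the language of Proposition~\ref{prop:gluing}, the family of complete curves exists, but it has no complete multisection along which it could be anchored.
\end{exa}

\begin{thebibliography}{KMM92}

\bibitem[BR11]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. (N.S.) 125--126 (2011).

\bibitem[CG26]{CG} X.~Chen and F.~Gounelas, \emph{When is the diagonal contractible?}, Math. Z. 313 (2026), no.~4, Paper No.~91.

\bibitem[CGO26]{CGO} X.~Chen, F.~Gounelas, and J.~C.~Ottem, \emph{Complete subvarieties in configuration spaces}, arXiv:2612.46231.

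\bibitem[Cho23]{Choi} D.~Choi, \emph{Complete subvarieties of $M_{g,n}$ and a lifting problem}, arXiv:2304.08568.

\bibitem[CS26]{CS} L.~Chen and N.~Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, Math. Z. 312 (2026), no.~2, Paper No.~44.

\bibitem[FL99]{FL} C.~Faber and E.~Looijenga, \emph{Remarks on moduli of curves}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 23--45.

\bibitem[GK09]{GK} S.~Grushevsky and I.~Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surv. Differ. Geom. 14 (2009), 111--129.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gro89]{Gro} M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[HM98]{HM} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Graduate Texts in Mathematics 187, Springer, 1998.

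\bibitem[Jou83]{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Kee99]{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) 149 (1999), 253--286.

\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

\bibitem[Kod67]{Kod} K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), 207--215.

\bibitem[MB89]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem I, II}, Ann. Sci. \'Ecole Norm. Sup. (4) 22 (1989), 161--179, 181--194.

\bibitem[Rum86]{Rum} R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. 368 (1986), 127--133.

\bibitem[Sch99]{Sch} S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. 100 (1999), 317--321.

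\end{thebibliography}
\end{document}
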